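\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Problem}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Diam}{\mathrm{Diam}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Proof}{\noindent\emph{Proof. }}
\newcommand{\qed}{\unskip\nobreak\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{Short words in $\SL_N(\Z)$ and $\SL_N(\Z/k\Z)$: \\ the dependence on $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for $N\geq 3$ every $M\in\SL_N(\Z)$ is a product of $O(N^2\log(N\norm{M}))$ elementary matrices $e_{ij}^{\pm1}$, where $\norm{M}$ is the largest absolute value of an entry and the implied constant is absolute. This lowers the constant in the theorem of Lubotzky, Mozes and Raghunathan for $\SL_N(\Z)$ from Riley's $O(N^N)$ to $N^{2+o(1)}$, and the exponent $2$ is best possible. For two companion problems we find the exact order of growth, uniformly in all parameters. The non-deterministic subtractive Euclidean algorithm on $N\geq3$ integers of size at most $n$ needs on the order of $N+N\log n/\log N$ steps in the worst case. The diameter of $\SL_N(\Z/k\Z)$ with respect to the $e_{ij}$ has order $N^2\log k/\log N$.

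\medskip
\footnotesize{\noindent\textbf{2020 Mathematics Subject Classification: 20F65, 20F05, 20H05} \\
\emph{Key words and phrases:} special linear group, word metric, diameter, Cayley graph, Euclid's algorithm}
\end{abstract}

\section{Introduction}\label{intro}

The subject of this paper is how the cost of navigating in $\SL_N(\Z)$ and its congruence quotients grows with $N\geq3$. Cost is measured by the word length $\ell$ with respect to the elementary matrices $e_{ij}$, $i\neq j$, where $e_{ij}$ differs from the identity by a $1$ in position $(i,j)$. So $\ell(M)$ is the least number of additions and subtractions of rows that reduce $M$ to the identity. We write $\norm{A}$ for the largest absolute value of an entry of $A$. Logarithms are natural, and the constants implied by $O(\cdot)$ and $\asymp$ are absolute.

Riley \cite{Riley} compressed a power $e_{ij}^m$ to a word of length $O(\log(1+\abs m))$, and deduced bounds for Euclid's algorithm, for the word metric on $\SL_N(\Z)$, and for the diameter of $\SL_N(\F_p)$. We improve all three. Our starting point, in Section~\ref{compression}, is to compress a whole block of entries at once. A \emph{step} of the non-deterministic subtractive Euclidean algorithm adds one entry of a tuple to another, or subtracts it, and the algorithm halts when only one entry is non-zero. The bound in \cite[Theorem~3.1]{Riley} is $O(N(1+\log n))$ steps for $N$ integers of size at most $n$. The true order is as follows.

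\bigskip\noindent\textbf{Theorem~\ref{euclid}}
\emph{For $N\geq3$ and $n\geq1$, the worst-case number of steps needed for a non-zero $N$-tuple of integers of absolute value at most $n$ is $\asymp N+N\log n/\log N$.}

\bigskip\noindent
As $n\to\infty$, the same rate governs the worst-case number of \emph{divisions} in Brun's algorithm (see \cite{BLV}), but one division can stand for many subtractions.

Our main result concerns the theorem of Lubotzky, Mozes and Raghunathan \cite{LMR,LMR2}, which for $\SL_N(\Z)$ says that
$$C_2(N) \ := \ \sup_{M\in\SL_N(\Z)}\frac{\ell(M)}{\log(1+\norm M)}$$
is finite. (We add $1$ to allow for matrices with $\norm M=1$.) Riley \cite[Theorem~4.1]{Riley} proved that $C_2(N)=O(N^N)$, and we know of no better bound in the literature. The difficulty is that entries grow during elimination. Kassabov and Riley \cite{KR} note that this is what keeps their methods for $\SL_N(\Z/k\Z)$ from giving good bounds over $\Z$. Some polynomial bound can presumably be extracted from Hermite normal form algorithms such as \cite{KB}. However, elimination typically meets $N^2$ numbers with about $N\log(N\norm M)$ digits each, which is $N$ times as many digits as we can afford.

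We measure size by the \emph{height} $h(A):=\sum\log\sigma$, where the sum is over the singular values $\sigma>1$ of $A$, with multiplicity. Let $\tau:=(1+\sqrt5)/2$.

\bigskip\noindent\textbf{Theorem~\ref{main}}
\emph{There are constants $C,c>0$ such that for all $N\geq3$ and $M\in\SL_N(\Z)$,
$$\frac{h(M)}{\log\tau} \ \leq \ \ell(M) \ \leq \ CN\bigl(h(M)+N\log N\bigr) \ \leq \ 2CN^2\log(N\norm M).$$
For all $N \geq 3$ and integers $T\geq1$, some $M\in\SL_N(\Z)$ with $\norm M\leq T$ has $\ell(M)\geq cN^2\log(1+T)/\log N$.}

\bigskip
So $C_2(N)$ lies between constant multiples of $N^2/\log N$ and $N^2\log N$, and $\ell(M)=O(N^2\log\norm M)$ whenever $\norm M\geq N$. The words we construct have length $O(N\ell(M)+N^2\log N)$.

The proof, in Section~\ref{MLR}, does not eliminate columns one after another. We first join a triangular matrix to $M$ by a chain of $N$ unimodular matrices, consecutive members of which differ in only two columns. All of them have height $O(H)$, where $H=h(M)+N\log N$. We then bisect the chain repeatedly. Every matrix that arises is a submatrix of a quotient of two members of the chain, so heights do not accumulate. There are $O(\log N)$ rounds of bisection, and block compression saves a factor of $\log N$ in each.

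In Section~\ref{diameter} we turn to finite quotients.

\bigskip\noindent\textbf{Theorem~\ref{diam}}
\emph{For all $N\geq3$ and $k\geq2$,
$$\Diam\ \Cay(\SL_N(\Z/k\Z),\set{e_{ij}\mid i\neq j}) \ \asymp \ \frac{N^2\log k}{\log N}.$$}

\noindent
For prime $k$, Riley \cite[Theorem~5.1]{Riley} gave the upper bound $O(N^2\log k)$ and remarked on the lower bound. Kassabov and Riley \cite{KR} obtained $O(N^2\log k)$ for all $k$, even with respect to a two-element generating set, for which that order is optimal. The case $k=2$ of Theorem~\ref{diam} is due to Patel, Markov and Hayes \cite{PMH}. For a fixed prime $k$, the order $N^2/\log N$ follows from work of Andr\'en, Hellstr\"om and Markstr\"om \cite{AHM} (see also \cite{Christofides}), in which adding any multiple of a row counts as one operation. What is new here is the uniformity in $k$, in particular for $k>N$.

Several ingredients come from elsewhere. Using a hyperbolic element of $\SL_2(\Z)$ to generate large numbers goes back to \cite{LMR}, and Lemma~\ref{horner} extends the Fibonacci words of \cite{Riley,KR}. Saving a logarithm by grouping equal digits, or by tabulating, is the method of Yao \cite{Yao} and Pippenger \cite{Pippenger} for addition chains. They have unlimited fresh storage, whereas we must work in place, and for this we use commutators in the manner of Ben-Or and Cleve \cite{BC}. The lower bound by height is a form of Morgenstern's determinant bound \cite{Morgenstern}. Lemma~\ref{sieve} is a quantitative instance of Ekedahl's sieve \cite{Ekedahl}. Reduction to copies of $\SL_2(\Z)$ is the strategy of \cite{LMR}, and recursive bisection is familiar from fast triangular factorization \cite{BH}.

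Unlike the other two theorems, Theorem~\ref{main} is not known to be sharp up to a constant. For matrices with $\norm M\leq T$, the upper and lower bounds on the largest word length differ by a factor of $\log N$ when $T\geq N$, and by at most $\log^2N$ in general. We have been unable to settle the following.

\begin{Problem}\label{problem}
Is $C_2(N)\asymp N^2/\log N$?
\end{Problem}

\noindent
The corresponding bound does hold for unitriangular matrices (Proposition~\ref{triangular}). We say more about the gap at the end of Section~\ref{MLR}.

\section{Compressing blocks}\label{compression}

We will use the following three facts, valid for $N\geq3$. They are Proposition~2.1, Theorem~3.1 and Theorem~4.1 of \cite{Riley}.
\begin{itemize}
\item[(R1)] $\ell(e_{ij}^m)=O(\log(1+\abs m))$.
\item[(R2)] A non-zero $N$-tuple of integers of absolute value at most $n$ can be reduced to a tuple with one non-zero entry in $O(N(1+\log n))$ steps.
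\item[(R3)] $C_2(N)$ is finite for each $N$.
\end{itemize}
These take care of any bounded range of $N$. So in this section, unless stated otherwise, we assume $N\geq N_0$, where $N_0$ is a sufficiently large absolute constant.

Let $A$ be a $p\times q$ integer matrix with $p+q\leq N$. Choose disjoint groups $y$ and $x$ of $p$ and $q$ coordinates of $\Z^N$. Let $E(A)\in\SL_N(\Z)$ be the operation $y\leftarrow y+Ax$, which fixes all other coordinates, and define the \emph{cost} of $A$ to be $\cost(A):=\ell(E(A))$. This does not depend on the choice of coordinates, because conjugation by a permutation matrix permutes the generators.

\begin{lemma}\label{rules}
\textup{(i)} We have $\cost(A)=\cost(A^t)\leq\sum\abs{A_{ij}}$ and $\cost(A+A')\leq\cost(A)+\cost(A')$. If $A$ is cut into blocks, then $\cost(A)$ is at most the sum of their costs.

\noindent\textup{(ii)} If $A$ is $p\times r$, $A'$ is $r\times q$, and $p+q+r\leq N$, then $\cost(AA')\leq2\cost(A)+2\cost(A')$.
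\end{lemma}

\Proof Part (i) holds because $E(A+A')=E(A)E(A')$ and transposition preserves word length. For (ii), take a third group $z$ of $r$ coordinates and perform in turn $z\leftarrow z+A'x$, \ $y\leftarrow y+Az$, \ $z\leftarrow z-A'x$, \ $y\leftarrow y-Az$. The net effect is $E(AA')$. \qed

We will write numbers in a base which is a power of $\tau$ comparable to $N^{1/4}$. Let $s$ be the largest integer such that $\beta:=\tau^{2s}\leq N^{1/4}$, and put $D:=\lfloor\beta\rfloor$. Then $\beta\geq2$ and $s\asymp\log\beta\asymp\log N$. Let
$$G:=e_{12}e_{21}=\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$
For $j\geq0$, the top left entry $u_j$ of $G^{sj}$ is a Fibonacci number, namely
\begin{equation}\label{binet}
u_j \ = \ \kappa\beta^j+(1-\kappa)\beta^{-j},\qquad\text{where }\kappa:=\tau/\sqrt5\in(1/2,1).
\end{equation}
Thus $u_0=1$ and $u_j<u_{j+1}\leq\beta u_j$. A \emph{digit vector} is an integer row or column whose entries have absolute value at most $\beta$.

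The next lemma runs Horner's rule in two borrowed coordinates and then restores them.

\begin{lemma}\label{horner}
Suppose $p+q+2\leq N$. Let $\alpha_1,\ldots,\alpha_K$ be integer columns of length $p$, and let $\gamma_1,\ldots,\gamma_K$ be integer rows of length $q$. Then
$$A:=\sum_{1\leq l\leq k\leq K}u_{k-l}\,\alpha_k\gamma_l\qquad\text{satisfies}\qquad\cost(A)\leq8sK+2\sum_{k=1}^K\bigl(\cost(\alpha_k)+\cost(\gamma_k)\bigr).$$
\end{lemma}

\Proof Take two further coordinates $z=(z_1,z_2)$. Let $W$ be the result of performing, for $k=1,\ldots,K$ in turn, the three operations
$$z\leftarrow G^sz,\qquad z_1\leftarrow z_1+\gamma_kx,\qquad y\leftarrow y+\alpha_kz_1.$$
Define $W_0$ by omitting the second operation throughout, and $W_1$ by omitting the third. If $z=0$ initially, then $z_1=\sum_{l\leq k}u_{k-l}\gamma_lx$ after round $k$ of $W$. So by linearity there are matrices $P$ and $Q$ such that
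\begin{align*}
W(y,z,x)&=(y+Pz+Ax,\ G^{sK}z+Qx,\ x),\\
W_0(y,z,x)&=(y+Pz,\ G^{sK}z,\ x),\\
W_1(y,z,x)&=(y,\ G^{sK}z+Qx,\ x).
\end{align*}
Hence $W=E(A)\,W_1\,G^{-sK}\,W_0$, where $G$ acts on $z$. Solve for $E(A)$ and add up the lengths, using $\ell(G)\leq2$. \qed

\begin{lemma}\label{digit}
A digit vector of length $q<N$ has cost $O(q+\sqrt N)$.
\end{lemma}

\Proof By Lemma~\ref{rules}(i) we may assume that it is a row $\gamma$ and that $q\leq N/2$. Then $\gamma=(1,2,\ldots,D)\,S$, where $S$ is a $D\times q$ matrix with at most one non-zero entry, equal to $\pm1$, in each column. Lemma~\ref{rules} gives $\cost(\gamma)\leq2D^2+2q$. \qed

\begin{prop}\label{vector}
If $v$ is an integer row or column of length less than $N$, and $\norm v\leq T$ with $T\geq1$, then $\cost(v)=O(N+N\log T/\log N)$.
\end{prop}

\Proof Again we may assume that $v$ is a row of length at most $N/2$. Let $K$ be least such that $u_K>T$, so that $K=O(1+\log T/\log N)$. By the greedy algorithm, each integer in $[0,T]$ is $\sum_{j<K}d_ju_j$ for some integers $0\leq d_j\leq\beta$. So $v=\sum_{l=1}^Ku_{K-l}\gamma_l$ for some digit vectors $\gamma_l$. Apply Lemma~\ref{horner} with $p=1$, $\alpha_K=1$ and all other $\alpha_k=0$, and then Lemma~\ref{digit}. \qed

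\begin{prop}\label{triangular}
For all $N\geq3$, every unitriangular $U\in\SL_N(\Z)$ satisfies $\ell(U)=O(N^2\log(1+\norm U)/\log N)$.
\end{prop}

\Proof For $N<N_0$ use (R1). Otherwise put $T:=\norm U$ and assume, by transposing, that $U$ is upper triangular. Partition $\set{1,\ldots,N}$ into intervals $J$. Let $V_J$ agree with $U$ in the columns indexed by $J$, and with the identity elsewhere. Then $U$ is the product of the $V_J$ in decreasing order of $J$. If $2T+1>N^{1/4}$, take the $J$ to be singletons and apply Proposition~\ref{vector}.

If $2T+1\leq N^{1/4}$, take $\lceil N/r\rceil$ intervals of size at most
$$r:=\left\lfloor\frac{\log N}{2\log(2T+1)}\right\rfloor\geq2.$$
It suffices to show that $\ell(V_J)=O(N)$. Now $V_J$ is the product of its $J\times J$ diagonal block, which has length at most $r^2T=O(N)$, and $E(A)$, where $A$ is the block above it. Cut $A$ into at most three pieces with at most $N/2$ rows each. A piece has at most $(2T+1)^r\leq\sqrt N$ distinct rows. So it equals $SL$, where $L$ lists those rows and $S$ has a single $1$ in each row and zeros elsewhere. By Lemma~\ref{rules} its cost is at most $N+2\sqrt N\,rT=O(N)$. \qed

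The blocks that arise in Section~\ref{MLR} can have very large entries, but their heights are moderate. We record the standard properties of height.

\begin{lemma}\label{height}
Let $A$ and $A'$ be real matrices.
\begin{itemize}
\item[\textup{(i)}] The operator norm of $A$ and the absolute values of its minors are at most $e^{h(A)}$.
\item[\textup{(ii)}] $h(AA')\leq h(A)+h(A')$, and no submatrix of $A$ has greater height than $A$.
\item[\textup{(iii)}] If $\det A=1$, then $h(A^{-1})=h(A)$.
\item[\textup{(iv)}] If $A$ and $A'$ have $N$ rows, then $h((A\mid A'))\leq h(A)+h(A')+N$.
\item[\textup{(v)}] If $A$ has at most $N$ rows and columns, and $\norm A\leq T$ with $T\geq1$, then $h(A)\leq N\log(NT)$.
\end{itemize}
\end{lemma}

\Proof The number $e^{h(A)}$ is the largest of the operator norms of the exterior powers $\bigwedge^kA$, $k\geq0$. This gives (i) and (ii). For (iii), the logarithms of the singular values sum to zero. For (iv), write $(A\mid A')=(I\mid I)\,\diag(A,A')$ and note that $h((I\mid I))=\frac N2\log2$. For (v), every singular value is at most $NT$. \qed

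We will also use the inequality
\begin{equation}\label{logH}
N\log H \ = \ N\log N+N\log(H/N) \ \leq \ 2H\qquad\text{for }H\geq N\log N.
\end{equation}

\begin{prop}\label{block}
Let $A$ be a $p\times q$ integer matrix with $p+q\leq N$ and $p,q\leq n$. If $H\geq\max\set{h(A),\,N\log N}$, then
$$\cost(A) \ = \ O\left(H+\frac{nH}{\log N}\right).$$
\end{prop}

\Proof After cutting $A$ into at most $25$ blocks, we may assume that $p,q\leq N/4$. Write the singular value decomposition as $A=\sum\sigma\,\xi\eta$, where each $\xi$ is a unit column and each $\eta$ is a unit row. We approximate each term with $\sigma>1$ by a matrix to which Lemma~\ref{horner} applies.

Fix such a term, and put $K=K_\sigma:=\lceil\log\sigma/\log\beta\rceil$. The entries of $\sigma\xi/(\kappa\beta^{K+1})$ and of $\eta$ lie in $[-1,1]$. Expanding them greedily in base $\beta$, we get digit vectors $\delta_i$ and $\gamma_l$ with
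$$\sigma\xi=\kappa\beta^{K+1}\sum_{i\geq1}\delta_i\beta^{-i},\qquad\eta=\sum_{l\geq1}\gamma_l\beta^{-l}.$$
Put $\alpha_k:=\delta_{K+1-k}$, and define the integer matrix
\begin{equation}\label{Asigma}
A_\sigma \ := \sum_{1\leq l\leq k\leq K}u_{k-l}\,\alpha_k\gamma_l \ = \sum_{\substack{i,l\geq1\\ i+l\leq K+1}}u_{K+1-i-l}\,\delta_i\gamma_l.
\end{equation}
Substitute (\ref{binet}). The difference between $A_\sigma$ and $\sigma\xi\eta$ comes from the omitted terms with $i+l>K+1$ and from the second summand in (\ref{binet}). Since $\beta\geq2$,
$$\norm{A_\sigma-\sigma\xi\eta} \ \leq \ \beta^2\sum_{j\geq1}(K+j)\beta^{-j}+\beta^2K\sum_{j\geq0}\beta^{-j} \ \leq \ 5K\beta^2.$$
The total number of digits is
$$K_* \ := \ \sum_{\sigma>1}K_\sigma \ \leq \ \frac{h(A)}{\log\beta}+N \ = \ O\left(\frac H{\log N}\right).$$

Put $A_*:=\sum_{\sigma>1}A_\sigma$. The terms with $\sigma\leq1$ sum to a matrix of operator norm at most $1$. So the integer matrix $A-A_*$ has entries of size at most $1+5K_*\beta^2\leq H^2$. Applying Proposition~\ref{vector} to each of its rows, and then (\ref{logH}), we find
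$$\cost(A-A_*) \ = \ O(nN\log H/\log N) \ = \ O(nH/\log N).$$

It remains to bound $\cost(A_*)$. If $n\geq\sqrt N$, then each digit vector costs $O(n)$ by Lemma~\ref{digit}. Lemma~\ref{horner} then gives $\cost(A_*)=O(K_*(s+n))=O(H+nH/\log N)$.

If $n<\sqrt N$, we tabulate. Let $L_q$ be the $qD\times q$ matrix whose rows are the multiples by $1,\ldots,D$ of the standard basis rows, and define $L_p$ likewise. Both have cost at most $nD^2\leq N$. Every digit row of length $q$ is $\tilde\gamma L_q$, and every digit column of length $p$ is $L_p^t\tilde\alpha$, for vectors $\tilde\gamma$ and $\tilde\alpha$ with at most $n$ non-zero entries, each equal to $\pm1$. Hence $A_*=L_p^t\tilde AL_q$, where $\tilde A$ is obtained by replacing $\alpha_k$ and $\gamma_l$ by $\tilde\alpha_k$ and $\tilde\gamma_l$ in each of the sums (\ref{Asigma}). All these matrices have at most $N^{3/4}$ rows and columns, so there is room to apply Lemmas~\ref{rules}(ii) and~\ref{horner}. They give $\cost(\tilde A)=O(K_*(s+n))$ and $\cost(A_*)=O(\cost(\tilde A)+N)$, as required. \qed

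\section{The subtractive version of Euclid's algorithm}\label{Euclid}

All our worst-case lower bounds rest on one count: there are $2N(N-1)$ generators and inverses, so
\begin{equation}\label{count}
\#\set{M\in\SL_N(\Z)\mid\ell(M)\leq L} \ \leq \ (2N^2)^L.
\end{equation}

\begin{thm}\label{euclid}
For $N\geq3$ and $n\geq1$, the worst-case number of steps needed for a non-zero $N$-tuple of integers of absolute value at most $n$ is $\asymp N+N\log n/\log N$.
\end{thm}

We use a well-known form of the stable range property of $\Z$.

\begin{lemma}\label{stable}
If $m\neq0$ and $\gcd(m,a,x_1,\ldots,x_r)=1$, then there are integers $0\leq t_j<\abs m$ such that $a+\sum t_jx_j$ is coprime to $m$.
\end{lemma}

\Proof For each prime $p$ dividing $m$, one of $a,a+x_1,\ldots,a+x_r$ is non-zero modulo $p$. Combine these choices by the Chinese Remainder Theorem. \qed

\noindent\emph{Proof of Theorem~\ref{euclid}.} For the upper bound we may assume $N\geq N_0$, by (R2). Let the tuple be $(a_1,\ldots,a_N)$. After dividing by the greatest common divisor and relabelling, we may assume that the entries have greatest common divisor $1$ and that $a_2\neq0$. By Lemma~\ref{stable} there are $0\leq t_j<n$ such that $a_1':=a_1+\sum_{j\geq3}t_ja_j$ is coprime to $a_2$. By Proposition~\ref{vector}, we can replace $a_1$ by $a_1'$ in $O(N+N\log n/\log N)$ steps. As $\abs{a_1'}\leq Nn^2$, we can then use (R2) on the first three entries to make one of them $\pm1$ and the other two zero, in $O(\log(Nn))$ steps. A second application of Proposition~\ref{vector} clears the remaining entries.

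For the lower bound, suppose $L$ steps always suffice. The tuple $(1,\ldots,1)$ shows that $L\geq N-1$. Each of the $(2n+1)^{N-1}$ tuples with $a_1=1$ is reduced to one of $2N$ signed basis vectors. So $2N(2N^2)^L\geq(2n+1)^{N-1}$ by (\ref{count}), and therefore $L+1\geq(N-1)\log(2n+1)/\log(2N^2)$. These two inequalities give the claim. \qed

\section{The Lubotzky--Mozes--Raghunathan Theorem}\label{MLR}

\begin{thm}\label{main}
There are constants $C,c>0$ such that for all $N\geq3$ and $M\in\SL_N(\Z)$,
$$\frac{h(M)}{\log\tau} \ \leq \ \ell(M) \ \leq \ CN\bigl(h(M)+N\log N\bigr) \ \leq \ 2CN^2\log(N\norm M).$$
For all $N\geq3$ and integers $T\geq1$, some $M\in\SL_N(\Z)$ with $\norm M\leq T$ has $\ell(M)\geq cN^2\log(1+T)/\log N$.
\end{thm}

The multipliers supplied by Lemma~\ref{stable} are too large for our purposes here. The following variant gives multipliers of logarithmic size. A vector in $\Z^2$ is \emph{primitive} if its entries are coprime.

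\begin{lemma}\label{sieve}
Suppose $w_1,\ldots,w_k$ generate $\Z^2$, and $\abs{\det(w_i,w_j)}\leq\Delta$ for all $i,j$. Let $R\geq100\log(2k\Delta)$ be an integer. Then there are integers $0\leq t_j\leq R$ such that $w:=w_k+\sum_{j<k}t_jw_j$ is primitive.
\end{lemma}

\Proof If $w_1,\ldots,w_{k-1}$ generate a subgroup of rank at most $1$, then the quotient of $\Z^2$ by that subgroup is infinite cyclic and generated by $w_k$. So $w_k$ is primitive, and we take all $t_j=0$. Otherwise $k\geq3$, and we may relabel so that $d:=\det(w_1,w_2)\neq0$. Choose the $t_j$ independently and uniformly from $\set{1,\ldots,R}$.

Let $p$ be a prime. If $w_1,\ldots,w_{k-1}$ do not span $\F_p^2$, then $w_k$ lies outside their span, and $p$ never divides $w$. If they do span, then two of them form a basis modulo $p$. Given the other coefficients, the condition $p\mid w$ determines the coefficients of these two modulo $p$. In either case
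\begin{equation}\label{prob}
\Pr(p\mid w) \ \leq \ \bigl(\lceil R/p\rceil/R\bigr)^2.
\end{equation}
Put $\delta:=\det(w_1,w)$. Then $\abs\delta\leq kR\Delta$, and $\delta$ does not depend on $t_1$. If $w$ is not primitive, one of the following four events occurs.
\begin{itemize}
\item[(a)] $\delta=0$. The coefficient of $t_2$ in $\delta$ is $d\neq0$, so this has probability at most $1/R$.
\item[(b)] A prime $p\leq R$ divides $w$. By (\ref{prob}) and $\sum_pp^{-2}<1/2$, this has probability at most $\sum_{p\leq R}(1/p+1/R)^2\leq1/2+(2\log R+1)/R$.
\item[(c)] A prime $p>R$ divides both $d$ and $w$. By (\ref{prob}), this has probability at most $(\log_2\Delta)/R^2$.
\item[(d)] $\delta\neq0$, and a prime $p>R$ divides $w$ but not $d$. Condition on $t_2,\ldots,t_{k-1}$. Such a $p$ divides $\delta$, so there are at most $\log_2(kR\Delta)$ candidates. For each of them $w_1\not\equiv0\pmod p$, so at most one value of $t_1$ gives $p\mid w$. The probability is therefore at most $\log_2(kR\Delta)/R$.
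\end{itemize}
These probabilities sum to at most $1/2+(2+5\log R+3\log(k\Delta))/R$. This is less than $1$, because $R\geq100\log(2k\Delta)>179$. \qed

Next we construct the chain described in the introduction.

\begin{lemma}\label{chain}
Let $N\geq N_0$ and $M\in\SL_N(\Z)$, and put $H:=h(M)+N\log N$. There are $B_1,\ldots,B_N\in\SL_N(\Z)$ such that
\begin{itemize}
\item[\textup{(i)}] $B_1$ is upper unitriangular with $\norm{B_1}\leq H^2$, and $B_N=M$;
\item[\textup{(ii)}] for $a<b$, the matrices $B_a$ and $B_b$ agree outside columns $a,\ldots,b$;
\item[\textup{(iii)}] $h(B_k)\leq16H$ for all $k$.
\end{itemize}
\end{lemma}

\Proof Let $f_1,\ldots,f_N$ be the columns of $M$, and let $\epsilon_1,\ldots,\epsilon_N$ be the standard basis of $\Z^N$. We will choose $g_N,g_{N-1},\ldots,g_2$, in this order, of the form
$$g_k=\epsilon_k+\sum_{j<k}t_{jk}\epsilon_j,\qquad t_{jk}\in\Z\cap[0,H^2],$$
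so that for every $k$ the $N-1$ columns of
$$S_k \ := \ (f_1,\ldots,f_{k-1},g_{k+1},\ldots,g_N)$$
extend to a basis of $\Z^N$. By Lemma~\ref{height} and (\ref{logH}), any matrix formed from some of the $f_j$ and some of the $g_j$ has height at most
\begin{equation}\label{seven}
h(M)+N\log(NH^2)+N \ \leq \ H+3N\log H \ \leq \ 7H.
\end{equation}

The columns of $S_N$ extend to a basis. Suppose that $k\geq2$, that $g_{k+1},\ldots,g_N$ have been chosen, and that the columns of $S_k$ extend to a basis. Let $S$ be $S_k$ with the column $f_{k-1}$ deleted. The quotient of $\Z^N$ by the columns of $S$ is isomorphic to $\Z^2$. It is generated by the images $w_1,\ldots,w_k$ of $\epsilon_1,\ldots,\epsilon_k$, because $\epsilon_1,\ldots,\epsilon_k,g_{k+1},\ldots,g_N$ is a basis of $\Z^N$. For $i\neq j$ we have $\det(w_i,w_j)=\pm\det(S,\epsilon_i,\epsilon_j)$, which up to sign is a minor of $S$. So by (\ref{seven}), Lemma~\ref{sieve} applies with $\Delta=e^{7H}$ and $R=\lfloor H^2\rfloor$. It supplies a $g_k$ whose image in $\Z^2$ is primitive. This means that the columns of $S_{k-1}$ extend to a basis, which completes the induction.

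Now define
$$B_k \ := \ (f_1,\ldots,f_{k-1},\zeta_k,g_{k+1},\ldots,g_N),$$
where $\zeta_1:=\epsilon_1$, $\zeta_N:=f_N$, and the other $\zeta_k\in\Z^N$ are chosen to make $\det B_k=1$. Then (i) and (ii) hold.

For $1<k<N$ we may alter $\zeta_k$ by integer combinations of the columns of $S_k$. So we can arrange that $\zeta_k=S_k\theta+\nu$, where $\theta\in[0,1)^{N-1}$ and $\nu$ is orthogonal to those columns. Write $\abs{\,\cdot\,}$ for Euclidean length. Then $\abs\nu^2\det(S_k^tS_k)=1$, and $\det(S_k^tS_k)$ is a positive integer, so $\abs\nu\leq1$. By (\ref{seven}), $\abs{\zeta_k}\leq\sqrt Ne^{7H}+1\leq e^{8H}$. This bound also holds for $\zeta_1$ and $\zeta_N$. Hence $h(B_k)\leq7H+8H+N\leq16H$ by Lemma~\ref{height}(iv). \qed

\noindent\emph{Proof of Theorem~\ref{main}.} Each $e_{ij}^{\pm1}$ has height $\log\tau$, so the first inequality follows from Lemma~\ref{height}(ii). The third follows from Lemma~\ref{height}(v). There are $(2T+1)^{N(N-1)/2}$ upper unitriangular matrices $M$ with $\norm M\leq T$, so the last assertion follows from (\ref{count}).

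We turn to the second inequality. For $N<N_0$ it follows from (R3), since $\log\norm M\leq h(M)$. So let $N\geq N_0$, and take $H$ and $B_1,\ldots,B_N$ from Lemma~\ref{chain}. We must show that $\ell(M)=O(NH)$.

For $a<b$, put $Y_{a,b}:=B_a^{-1}B_b$. This matrix agrees with the identity outside columns $a,\ldots,b$. By Lemma~\ref{height}, it and all its submatrices have height at most $32H$. Let $X_{a,b}$ be its submatrix with rows and columns $a,\ldots,b$. Expanding along the other columns shows that $\det X_{a,b}=\det Y_{a,b}=1$. Regard $X_{a,b}$ as an element of $\SL_N(\Z)$ acting on coordinates $a,\ldots,b$, and let $\lambda(a,b)$ be its word length.

We have $M=B_1X_{1,N}$. By Proposition~\ref{triangular} and (\ref{logH}),
$$\ell(B_1) \ = \ O(N^2\log H/\log N) \ = \ O(NH/\log N).$$
So it is enough to show that $\lambda(1,N)=O(NH)$.

First, $X_{a,a+1}$ has entries of size at most $e^{32H}$, and it lies in a copy of $\SL_3(\Z)$ acting on three of the coordinates. So (R3), with $N=3$, gives
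\begin{equation}\label{leaf}
\lambda(a,a+1) \ = \ O(H).
\end{equation}

Next, suppose $a<m<b$. Then $Y_{a,b}=Y_{a,m}Y_{m,b}$. Rows $a,\ldots,b$ of $Y_{a,m}$ vanish outside columns $a,\ldots,b$, so this equation survives restriction to rows and columns $a,\ldots,b$. It becomes
\begin{align*}
X_{a,b} \ &= \ \begin{pmatrix}X_{a,m}&0\\P&I\end{pmatrix}\begin{pmatrix}I&Q\\0&X_{m,b}\end{pmatrix}\\
&= \ \begin{pmatrix}X_{a,m}&0\\0&I\end{pmatrix}\begin{pmatrix}I&0\\P&I\end{pmatrix}\begin{pmatrix}I&0\\0&X_{m,b}\end{pmatrix}\begin{pmatrix}I&Q\\0&I\end{pmatrix}.
\end{align*}
Here $P$ is the submatrix of $Y_{a,m}$ with rows $m+1,\ldots,b$ and columns $a,\ldots,m$, and $Q$ is the submatrix of $Y_{m,b}$ with rows $a,\ldots,m-1$ and columns $m,\ldots,b$. (The block decompositions of the two factors differ: they overlap in coordinate $m$.) Both $P$ and $Q$ have height at most $32H$, and at most $b-a$ rows and columns. By Proposition~\ref{block},
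\begin{equation}\label{node}
\lambda(a,b) \ \leq \ \lambda(a,m)+\lambda(m,b)+O\left(H+\frac{(b-a)H}{\log N}\right).
\end{equation}

Start with the interval $[1,N]$, and bisect at $m=\lfloor(a+b)/2\rfloor$ until all intervals have length $1$. This takes $N-2$ bisections, in at most $\lceil\log_2N\rceil$ rounds, and leaves $N-1$ intervals. The intervals bisected in any one round have total length less than $N$. Summing (\ref{leaf}) and (\ref{node}), we get
$$\lambda(1,N) \ = \ O\left(NH+\lceil\log_2N\rceil\,\frac{NH}{\log N}\right) \ = \ O(NH),$$
which completes the proof. \qed

A positive answer to Problem~\ref{problem} by this method would need savings in two places, even for $\norm M\geq N$. The $N-1$ applications of (\ref{leaf}) contribute $O(NH)$, and so do the $\log_2N$ rounds of (\ref{node}). Both losses disappear if $M$ is paired with its inverse. Indeed, Whitehead's identity reads
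\begin{equation}\label{whitehead}
\begin{pmatrix}M&0\\0&M^{-1}\end{pmatrix}=\omega(M)\,\omega(-I),\quad\text{where}\quad\omega(A):=\begin{pmatrix}I&A\\0&I\end{pmatrix}\begin{pmatrix}I&0\\-A^{-1}&I\end{pmatrix}\begin{pmatrix}I&A\\0&I\end{pmatrix}.
\end{equation}
So for $M\in\SL_n(\Z)$ and $N\geq \max\set{2n, N_0}$, Proposition~\ref{block} and Lemma~\ref{height} show that $\diag(M,M^{-1},I)\in\SL_N(\Z)$ has length $O(N^2\log(N\norm M)/\log N)$.

\section{The diameter of $\SL_N(\Z/k\Z)$}\label{diameter}

Modulo $k$ there is no growth of entries to contend with, and Proposition~\ref{triangular} leads to a sharp result.

\begin{thm}\label{diam}
For all $N\geq3$ and $k\geq2$,
$$\Diam\ \Cay(\SL_N(\Z/k\Z),\set{e_{ij}\mid i\neq j}) \ \asymp \ \frac{N^2\log k}{\log N}.$$
\end{thm}

\Proof The group has at least $k^{N(N-1)/2}$ elements, so the lower bound follows from (\ref{count}).

Let $M\in\SL_N(\Z/k\Z)$. We make its leading principal minors into units, one at a time. Suppose the first $j-1$ of them are units. The Schur complement of the leading $(j-1)\times(j-1)$ block is invertible, so the entries of its first column generate the unit ideal. By Lemma~\ref{stable}, adding suitable multiples of later rows to row $j$ makes the top entry of that column a unit. The $j$-th minor is then a unit, and the earlier minors are unchanged. Together these operations amount to left multiplication by an upper unitriangular matrix $U$.

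As all leading principal minors of $UM$ are units, $UM=L\Lambda V$, where $L$ is lower unitriangular, $V$ is upper unitriangular, and $\Lambda$ is diagonal with determinant $1$. Lift $U$, $L$ and $V$ to unitriangular integer matrices with entries in $[0,k-1]$. By Proposition~\ref{triangular}, each has length $O(N^2\log k/\log N)$.

Finally, $\Lambda$ is a product of $N-1$ matrices of the form $\diag(u,u^{-1})$ acting on two adjacent coordinates. By (\ref{whitehead}), with $1\times1$ blocks, each of these is a product of six powers of elementary matrices, whose exponents can be taken in $[0,k-1]$. By (R1), $\Lambda$ has length $O(N\log k)$, and this is $O(N^2\log k/\log N)$. \qed

\begin{thebibliography}{99}

\bibitem{AHM} D.~Andr\'en, L.~Hellstr\"om and K.~Markstr\"om, On the complexity of matrix reduction over finite fields, \emph{Adv. in Appl. Math.} 39 (2007), 428--452.

\bibitem{BC} M.~Ben-Or and R.~Cleve, Computing algebraic formulas using a constant number of registers, \emph{SIAM J. Comput.} 21 (1992), 54--58.

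\bibitem{BLV} V.~Berth\'e, L.~Lhote and B.~Vall\'ee, The Brun gcd algorithm in high dimensions is almost always subtractive, \emph{J. Symbolic Comput.} 85 (2018), 72--107.

\bibitem{BH} J.~R.~Bunch and J.~E.~Hopcroft, Triangular factorization and inversion by fast matrix multiplication, \emph{Math. Comp.} 28 (1974), 231--236.

\bibitem{Christofides} D.~Christofides, The asymptotic complexity of matrix reduction over finite fields, arXiv:1406.5826.

\bibitem{Ekedahl} T.~Ekedahl, An infinite version of the Chinese remainder theorem, \emph{Comment. Math. Univ. St. Paul.} 40 (1991), 53--59.

\bibitem{KB} R.~Kannan and A.~Bachem, Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix, \emph{SIAM J. Comput.} 8 (1979), 499--507.

\bibitem{KR} M.~Kassabov and T.~R.~Riley, Diameters of Cayley graphs of $\SL_n(\Z/k\Z)$, arXiv:math/0502221.

\bibitem{LMR} A.~Lubotzky, S.~Mozes and M.~S.~Raghunathan, Cyclic subgroups of exponential growth and metrics on discrete groups, \emph{C. R. Acad. Sci. Paris S\'er. I} 317 (1993), 735--740.

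\bibitem{LMR2} A.~Lubotzky, S.~Mozes and M.~S.~Raghunathan, The word and Riemannian metrics on lattices of semisimple groups, \emph{Publ. Math. IH\'ES} 91 (2000), 5--53.

\bibitem{Morgenstern} J.~Morgenstern, Note on a lower bound of the linear complexity of the fast Fourier transform, \emph{J. ACM} 20 (1973), 305--306.

\bibitem{PMH} K.~N.~Patel, I.~L.~Markov and J.~P.~Hayes, Efficient synthesis of linear reversible circuits, arXiv:quant-ph/0302002.

\bibitem{Pippenger} N.~Pippenger, On the evaluation of powers and monomials, \emph{SIAM J. Comput.} 9 (1980), 230--250.

\bibitem{Riley} T.~R.~Riley, Navigating in the Cayley graphs of $\SL_N(\Z)$ and $\SL_N(\F_p)$, \emph{Geom. Dedicata} 113 (2005), 215--229; arXiv:math/0504091.

\bibitem{Yao} A.~C.~Yao, On the evaluation of powers, \emph{SIAM J. Comput.} 5 (1976), 100--103.

\end{thebibliography}

\end{document}
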